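\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_d^*}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of non-landing]{A short proof of the non-landing theorem for the Multicorns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou and Mukherjee showed that a parameter ray of the multicorn $\M$ which approaches a hyperbolic component of odd period greater than one accumulates on a whole arc. We give a short proof that treats root and co-root arcs alike. It uses neither Ecalle heights nor period doubling bifurcations. If the ray landed, a dynamical ray would be horizontal in a repelling Fatou coordinate, and the lamination would have more rotational symmetry than the degree allows. In a separate section, we check that only rays at periodic angles can approach such a component.
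\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $d\geq 2$, and let $f_c(z)=\overline{z}^d+c$ for $c\in\C$. We write $K(f_c)$ for the set of points with bounded orbit, and $J(f_c)=\partial K(f_c)$ for the Julia set.

\begin{definition}
The \emph{multicorn} $\M$ consists of the parameters $c$ for which $K(f_c)$ is connected.
\end{definition}

The quadratic case was explored in \cite{CHRS}, and Milnor \cite{M3} found sets of the same shape among real cubic polynomials. Nakane \cite{Na} uniformized the exterior of the multicorn, which gives rise to parameter rays. Hubbard and Schleicher \cite{HS} showed that $\M$ is not path connected, and Mukherjee, Nakane and Schleicher \cite{MNS} described the boundaries of its hyperbolic components. For odd periods, these boundaries are made up entirely of parabolic parameters. In contrast with the landing of rational rays of the Mandelbrot set, Inou and Mukherjee found the following \cite[Theorem 1.1]{IM}.

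\begin{theorem}[Non-Landing]\label{main}
Let $H$ be a hyperbolic component of $\M$ of odd period $k>1$. If a parameter ray accumulates at a point of $\partial H$, then its accumulation set contains an arc of positive length.
\end{theorem}

The proof in \cite{IM} has two parts. The first shows that a certain dynamical ray is not horizontal in the repelling Fatou coordinate. Otherwise the lamination would be invariant under a reflection, which is excluded in three cases by means of orbit portraits and wakes. The second part constructs an interval of accumulation points. It relies on the quasiconformal parametrization of parabolic arcs by Ecalle height, and on the antiholomorphic transit map. Root arcs need a further argument, based on the period doubling bifurcations at their ends.

We work instead at a single parameter, the supposed landing point. The holomorphic theorem of Lavaurs and a Jordan curve argument show that the dynamical ray is horizontal there. We then compose the resulting reflection with its image under the dynamics. This gives a rotation, which is excluded by comparing two lengths. No case distinction is needed, and none of the tools just listed is used. What we quote about the parameter plane is Theorem \ref{boundary}, which is also the starting point of \cite{IM}.

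The passage from a horizontal ray to a reflection is the idea of \cite[Lemma 3.2]{IM}; we prove it again in Step 1 of Lemma \ref{not horizontal}. The index computation in Lemma \ref{splitting} is that of \cite[Lemma 3.2]{HS}, extended to cover cusps. Komori and Nakane \cite{KN} were earlier in using parabolic implosion to obstruct the landing of rays, for real cubic polynomials. The normal family argument in Lemma \ref{backward} is close to the Basic Structure Lemma of Petersen and Zakeri \cite{PZ}, who study limits of periodic rays for connected Julia sets. The Jordan curve argument is of Poincar\'e--Bendixson type, and the growth of short leaves is familiar from Thurston's laminations \cite{Th}.

Section \ref{background} collects the background. Section \ref{periodic} proves Theorem \ref{main} for periodic angles, which are the angles treated by the proof in \cite{IM}. Section \ref{other} has no counterpart in that proof. It shows that no other ray accumulates on $\partial H$, so that the theorem holds for every angle.

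\section{Rays and Parabolic Points}\label{background}

Let $G_c$ be the Green function of $f_c$. The B\"ottcher coordinate $\phi_c$ maps $\{G_c>G_c(0)\}$ conformally onto $\{|w|>e^{G_c(0)}\}$, and conjugates $f_c$ to $\overline{w}^d$. Both depend continuously on $c$. The \emph{dynamical ray} $R_c(t)$ corresponds to the radial line at angle $t\in\R/\Z$. The map $f_c$ multiplies angles by $-d$, and multiplication by $\omega=e^{2\pi i/d}$ adds $1/d$ to them.

\begin{definition}[Parameter Rays]
The map $c\mapsto\phi_c(c)$ is a diffeomorphism from $\C\setminus\M$ onto $\C\setminus\overline{\mathbb{D}}$ \cite{Na}. The \emph{parameter ray} $\mathcal{R}_t$ is the preimage of the radial line at angle $t$. Its \emph{accumulation set} is the continuum $\overline{\mathcal{R}_t}\cap\M$.
\end{definition}

The next statement is taken from \cite[Theorem 1.2, Lemma 2.8, \S\S 4--5]{MNS}. The \emph{characteristic} point of a parabolic cycle is the one whose immediate basin contains the critical value.

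\begin{theorem}[Components of Odd Period]\label{boundary}
Let $H$ be a hyperbolic component of odd period $k$, and let $c_0\in\partial H$.

1) $\partial H$ is a Jordan curve. The map $f_{c_0}$ has a parabolic cycle of exact period $k$, whose points are fixed points of $f_{c_0}^{\circ 2k}$ of multiplicity $2$ or $3$.

2) Let $t$ be periodic, and let $\mathcal{R}_t$ accumulate at $c_0$. Then $t$ has period $k$ or $2k$, the accumulation set of $\mathcal{R}_t$ lies in $\partial H$, and $R_{c_0}(t)$ lands at the characteristic parabolic point.
\end{theorem}

From now on, $H$ has odd period $k>1$, and $\mathcal{R}_t$ accumulates at $c_0\in\partial H$. We put
\[
D=d^{2k},\qquad F_c=f_c^{\circ 2k},\qquad f=f_{c_0},\qquad F=F_{c_0},\qquad p=\lim_{n\to\infty}F^{\circ n}(0).
\]
Thus $F_c$ is a holomorphic polynomial of degree $D$, and $f(p)$ is the characteristic parabolic point. All critical points of $F$ lie in parabolic basins. Hence $f$ is a local homeomorphism at each point of $J(f)$, and $J(f)$ is locally connected \cite[Expos\'e X]{DH}.

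\begin{lemma}[Splitting of the Parabolic Point]\label{splitting}
The fixed point $p$ of $F$ has multiplicity $2$. For $c\notin\M$ close to $c_0$, the two fixed points of $F_c$ near $p$ are interchanged by $f_c^{\circ k}$. One of them has multiplier $e^{2\pi i/\nu(c)}$, where $\nu$ is continuous, and as $c\to c_0$,
\[
\Re\nu(c)\to+\infty,\qquad \Im\nu(c)\to\eta\quad\text{for some }\eta\in\R.
\]
\end{lemma}

\begin{proof}
Since $c\notin\M$, the two or three fixed points of $F_c$ near $p$ are repelling. Their multipliers $\lambda_j$ therefore satisfy $\Re\frac{1}{1-\lambda_j}<\frac12$. Integrating over a small circle about $p$, we see that
\[
\sum_j\frac{1}{1-\lambda_j}=\frac{1}{2\pi i}\oint\frac{dz}{z-F_c(z)}
\]
has a finite limit as $c\to c_0$. So each $\Re\frac{1}{1-\lambda_j}$ is bounded. As $\lambda_j\to1$, no $\lambda_j$ is real when $c$ is close to $c_0$. But $f_c^{\circ k}$ acts on these fixed points as an involution, and it conjugates their multipliers. Hence there are exactly two of them, and they are interchanged.

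Write the multiplier in the upper half-plane as $\lambda=e^{2\pi i/\nu}$, with $\nu\to\infty$ and $\Re\nu>0$. The sum above equals $2\Re\frac{1}{1-\lambda}=1-\frac{1}{\pi}\Im\nu+o(1)$. So $\Im\nu$ converges, and $\Re\nu\to+\infty$.
\end{proof}

Let $\psi$ be an attracting Fatou coordinate of $F$, defined on the basin of $p$. Let $\Psi:\C\to\C$ be the extended inverse of a repelling Fatou coordinate, so that $\Psi(\zeta+1)=F(\Psi(\zeta))$. On a half-plane far enough to the left, $\Psi$ is univalent, and its image is a repelling petal $P$ which is as small as we like. The petal $P$ and the basin of $p$ together cover a punctured neighborhood of $p$ \cite[\S 10]{Mi}. The following classical result holds for every fixed point of multiplicity $2$; see \cite{La,Do}, and \cite[\S 3]{Shi} for general perturbations.

\begin{theorem}[Lavaurs Limits]\label{lavaurs}
The additive constant in $\psi$ can be chosen so that the following holds. Let $F_n\to F$ be polynomials of degree $D$, with fixed points $p_n\to p$ of multipliers $e^{2\pi i/\nu_n}$. If $n-\nu_n\to\xi\in\C$, then $F_n^{\circ n}(z)\to\Psi(\psi(z)+\xi)$ for every $z$ in the basin of $p$.
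\end{theorem}

\section{Non-Landing of Periodic Rays}\label{periodic}

In this section, we assume that $t$ is periodic and that $\mathcal{R}_t$ lands at $c_0$, and we derive a contradiction. The plan is as follows. As $c$ runs down $\mathcal{R}_t$, the critical orbit sweeps out, in the limit, a horizontal line in the repelling Fatou coordinate. We show that this line is a dynamical ray of $f$, and then that it cannot be one.

Let $\theta$ be the periodic angle with $-d\theta=t$. By Theorem \ref{boundary}, $D\theta=\theta$, and $R_{c_0}(\theta)$ lands at $p$. We parametrize the rays at this angle by potential:
\[
\gamma_c(s)=\phi_c^{-1}(e^{s+2\pi i\theta}),\qquad F_c(\gamma_c(s))=\gamma_c(Ds).
\]
As $c\to c_0$, we have $\gamma_c\to\gamma_{c_0}$ uniformly on compact subsets of $(0,\infty)$. For $c\in\mathcal{R}_t$, the critical value lies on $R_c(t)$, so $\gamma_c$ ends at the critical point $\gamma_c(G_c(0))=0$. Put $\Gamma_c=\gamma_c([G_c(0),\infty))$. This arc contains the orbit of $0$ under $F_c$.

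\begin{lemma}[Backward Invariance]\label{backward}
There is a disk $\Delta$ about $p$ such that for all $c\in\mathcal{R}_t$ close to $c_0$, the map $F_c$ is univalent on $\Delta$, and $\Delta\cap F_c^{-1}(\Gamma_c)\subset\Gamma_c$.
\end{lemma}

\begin{proof}
Univalence on a fixed small disk follows from $F'(p)=1$. If the inclusion fails for all disks, then there are $c_n\to c_0$ on $\mathcal{R}_t$ and $z_n\to p$ with $z_n\notin\Gamma_{c_n}$ and $F_{c_n}(z_n)=\gamma_{c_n}(s_n)$. Here $s_n\to0$. Put
\[
r_n=\max\{s_n/D,\,G_{c_n}(0)\},\qquad A_n=\gamma_{c_n}([r_n,Dr_n]).
\]
The arc $A_n$ contains $F_{c_n}(z_n)$, which tends to $p$. The holomorphic functions
\[
h_n(\zeta)=\phi_{c_n}^{-1}(e^{dr_n\zeta+2\pi it}),\qquad \Re\zeta>1/d,
\]
are locally uniformly bounded, and $h_n([1,D])=f_{c_n}(A_n)$ contains points tending to $f(p)$. On the other hand, $h_n$ omits the periodic points of $f_{c_n}$, some of which also tend to $f(p)$. By Hurwitz's theorem, $h_n\to f(p)$ locally uniformly.

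Since $A_n$ is connected and $f^{-1}(f(p))$ is finite, $A_n$ shrinks to $p$. In particular, $0\notin A_n$ for large $n$, so $r_n=s_n/D$. Now $z_n$ and $\gamma_{c_n}(r_n)$ both tend to $p$, and have the same image under $F_{c_n}$. They are therefore equal for large $n$, a contradiction.
\end{proof}

We say that $R_{c_0}(\theta)$ is \emph{horizontal} if for some $y\in\R$, it contains $\Psi(x+iy)$ for all sufficiently negative $x$.

\begin{lemma}[Landing Forces a Horizontal Ray]\label{horizontal}
The ray $R_{c_0}(\theta)$ is horizontal.
\end{lemma}

\begin{proof}
Take the petal $P$ inside $\Delta$. Let $y=\Im\psi(0)-\eta$, and let $\zeta=x+iy$ with $x$ sufficiently negative. Since $\mathcal{R}_t$ lands at $c_0$, Lemma \ref{splitting} and the intermediate value theorem give $c_n\to c_0$ on $\mathcal{R}_t$ with $n-\Re\nu(c_n)=x-\Re\psi(0)$. By Theorem \ref{lavaurs}, the points $F_{c_n}^{\circ n}(0)=\gamma_{c_n}(s_n)$ converge to $\Psi(\zeta)$. Their potentials $s_n$ converge to $s=G_{c_0}(\Psi(\zeta))$. If $s>0$, then $\Psi(\zeta)=\gamma_{c_0}(s)$, as required. Suppose that $s=0$.

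In the Fatou coordinate of $P$, the tail of $R_{c_0}(\theta)$ is a curve invariant under translation by $-1$. So it meets the vertical line through $\zeta$. Choose an open rectangle of width $1/2$ containing $\zeta$ and such an intersection point, and let $N$ be its image under $\Psi$. Then $\overline{N}$ and $F(\overline{N})$ are disjoint compact subsets of $P$. Fix $\sigma>0$ such that $\gamma_{c_0}((0,D\sigma])$ misses $\overline{N}$. For $c=c_n$ with $n$ large:
\begin{itemize}
\item $N$ and $F_c(N)$ are disjoint subsets of $\Delta$;
\item $N$ misses $\gamma_c([\sigma,D\sigma])$;
\item $N$ contains a point of $\Gamma_c$ of potential greater than $D\sigma$, and also the point $\gamma_c(s_n)$, of potential less than $\sigma$.
\end{itemize}
Join these two points by an arc in $N$. It has a sub-arc $I$ which meets $\Gamma_c$ only in its endpoints $\gamma_c(a)$ and $\gamma_c(b)$, where $a<\sigma$ and $b>D\sigma$. By Lemma \ref{backward}, the arc $F_c(I)$ also meets $\Gamma_c$ only in its endpoints, which are $\gamma_c(Da)$ and $\gamma_c(Db)$.

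Consider the Jordan curve $Z=\Gamma_c\cup\omega\Gamma_c\cup\{\infty\}$. We have $F_c(\omega\Gamma_c)\subset\Gamma_c$, $\omega\Gamma_c\cap\Gamma_c=\{0\}$, and $0\notin\Delta$. So $\omega\Gamma_c$ misses $\Delta$, again by Lemma \ref{backward}. Hence each of $I$ and $F_c(I)$ is a crosscut of a complementary domain of $Z$. It is the same domain for both, because $F_c$ is conformal at $\gamma_c(b)$ and preserves the direction of $\Gamma_c$. Finally, their endpoints alternate on $Z$, since
\[
a<Da<b<Db.
\]
So $I$ meets $F_c(I)$, although $N\cap F_c(N)=\emptyset$. This contradiction shows that $s>0$.
\end{proof}

\begin{lemma}[No Horizontal Ray]\label{not horizontal}
The ray $R_{c_0}(\theta)$ is not horizontal.
\end{lemma}

\begin{proof}
Suppose that it is. For $a,b\in\R/\Z$, write $a\sim b$ if $R_{c_0}(a)$ and $R_{c_0}(b)$ land at the same point. Call an isometry of $\R/\Z$ a \emph{symmetry} if it preserves $\sim$. Rotation by $1/d$ is one example.

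\emph{Step 1. The reflection $a\mapsto2\theta-a$ is a symmetry.}
Reflection in the horizontal line defines an antiholomorphic involution $\tau$ of $P$, which fixes a tail of $R_{c_0}(\theta)$ pointwise. The map $\beta(w)=\phi_{c_0}^{-1}(e^{w+2\pi i\theta})$ extends continuously to $\Re w\geq0$. Let $B=\{\Re w\geq0,\ 0<|w|<2\pi\epsilon\}$ with $\epsilon$ small. Then $\beta(B)$ is close to $p$ and avoids the basin of $p$. It also avoids $p$ itself, where only finitely many rays land. So $\beta(B)\subset P$. The identity $\tau(\beta(w))=\beta(\overline{w})$ holds for real $w\in B$, hence on all of $B$. Therefore
\begin{equation}\label{local}
a\sim b\ \Longrightarrow\ 2\theta-a\sim2\theta-b
\end{equation}
for all $a,b$ in $W=\{a: 0<|a-\theta|<\epsilon\}$.

Some point of $J(f)$ is the landing point of only one ray. Otherwise, at each boundary point of a bounded Fatou component, two rays would cut off a sector away from that component. These sectors would give uncountably many disjoint open intervals of angles. Taking preimages, we find a point $z_0$ whose only ray has its angle in $W$. By compactness, all rays landing sufficiently near $z_0$ have their angles in $W$.

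Now let $a\sim b$ be arbitrary. Their landing point has an iterated preimage under $F$ near $z_0$. Lifting the two rays gives $a'\sim b'$ in $W$ with $D^ma'=a$ and $D^mb'=b$ for some $m$. Apply \eqref{local} to $a',b'$ and multiply by $D^m$. As $D\theta=\theta$, this proves \eqref{local} for $a,b$.

\emph{Step 2. Rotation by $1/n$ is a symmetry for some $n\geq2d$.}
Every pair $a\sim b$ is the image of such a pair under multiplication by $-d$. Hence $a\mapsto-2d\theta-a$ is a symmetry as well. The composition of the two reflections is the rotation by $\rho=2(d+1)\theta$. If $\rho=0$ in $\R/\Z$, then $2\theta$ is fixed by $-d$, and the orbit of $\theta$ lies in $\{\theta,\theta+\frac12\}$. This is impossible, since $p$ has period $k\geq3$. So $\rho\neq0$, and its denominator is prime to $d$ because $\theta$ is periodic. Thus $\rho$ and $1/d$ generate a cyclic group whose order $n$ is a proper multiple of $d$.

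\emph{Step 3. The contradiction.}
There are at least $k$ bounded Fatou components, so $J(f)$ is not a Jordan curve, and $a\sim b$ for some $a\neq b$. Multiplication by $-d$ multiplies distances up to $\frac{1}{2d}$ by $d$. Passing to an image of the pair, we may assume that $\frac{1}{2d}<b-a\leq\frac12$. Then
\[
a<a+\tfrac1n<b<b+\tfrac1n<a+1,
\]
so the pairs $a\sim b$ and $a+\frac1n\sim b+\frac1n$ are linked. All four rays must land at one point $z$. The class of angles landing at $z$ is then invariant under rotation by $1/n$, and hence by $1/d$. This gives $\omega z=z$, so $z=0$. But $0$ lies in the Fatou set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for periodic angles]
By Theorem \ref{boundary}, the accumulation set of $\mathcal{R}_t$ is a sub-continuum of the Jordan curve $\partial H$. If it were a single point, Lemmas \ref{horizontal} and \ref{not horizontal} would contradict each other. So it contains an arc of positive length.
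\end{proof}

\section{Rays at Non-Periodic Angles}\label{other}

It remains to see that $t$ must be periodic. As in \cite{Sch}, we use the fact that periodic rays landing together at a repelling point continue to do so for nearby parameters \cite[Lemma 2.4]{MNS}.

We also need the following description from \cite[\S\S 4--5]{MNS}. Let $g$ be the map at the center of $H$, and let $U$ be its Fatou component containing the critical value. Exactly one fixed point $r\in\partial U$ of $g^{\circ k}$ disconnects $J(g)$. Exactly two rays land at $r$, and their angles $\alpha_1,\alpha_2$ have period $2k$. Thus $r$ has period $k$, and $\alpha_2=(-d)^k\alpha_1$. Since $p$ has multiplicity $2$, the same rational rays land together for $f$ as for $g$. The rays landing at $f(p)$ are either those at angles $\alpha_1,\alpha_2$, or a single ray of period $k$.

\begin{lemma}[Nearby Ray Pairs]\label{pairs}
There are pairs of periodic angles, different from $(\alpha_1,\alpha_2)$ but arbitrarily close to it, whose rays land together for $g$.
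\end{lemma}

\begin{proof}
Let $T$ be the Hubbard tree of $g$. As $g$ is locally injective away from $0$, the critical value has the least valence on the critical orbit, so it is an endpoint of $T$. Hence $T\cap\overline{U}$ is a single internal ray. Its endpoint on $\partial U$ is fixed by $g^{\circ k}$ and disconnects $J(g)$, so it is $r$. Let $e$ be a short arc from $r$ along the only other branch of $T$. Since $r$ is repelling, every initial segment of $e$ has an iterate covering $e$.

No initial segment of $e$ lies in $J(g)$. Otherwise its images under $g^{\circ2k}$ would be increasing arcs in $T\cap J(g)$, whose endpoints converge to a non-repelling fixed point in $J(g)$. Nor does an initial segment lie in the closure of one Fatou component. That component would be $g^{\circ j}(U)$ with $0<j<k$, and $g^{\circ(k-j)}$ would fix $r$.

So there are points $v\in e\setminus\{r\}$, arbitrarily close to $r$, on boundaries of bounded Fatou components. Some iterate of $g$ sends $v$ into $T\cap\partial U=\{r\}$, and is injective near $v$. Every small arc about $v$ therefore has an iterate covering $e$, and so contains a periodic point. Two periodic rays landing there separate $r$ from a point of $e\cap J(g)$ chosen in advance. As $v\to r$, their angles accumulate only on $\{\alpha_1,\alpha_2\}$. By the separation property, they cannot both approach the same $\alpha_i$.
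\end{proof}

\begin{lemma}[Periodicity of the Angle]\label{angle}
The angle $t$ is periodic.
\end{lemma}

\begin{proof}
Suppose not, and let $c_n\to c_0$ on $\mathcal{R}_t$. The $d$ preimages of $t$ cut the circle into $d$ arcs. For $f_{c_n}$, the corresponding rays meet at $0$ and cut the plane into $d$ sectors. Points of the Cantor set $J(f_{c_n})$ are determined by their itineraries through these sectors. A ray that meets no precritical point lands at the point whose itinerary is that of its angle (see \cite[\S 3]{Mu}). This applies to all periodic rays, since $t$ is not periodic.

Let $p_n\to p$ be fixed points of $F_{c_n}$. Passing to a subsequence, we may assume that they all have the same itinerary. The angles that follow this itinerary through the closed arcs form a non-empty compact set $\Lambda$ with $D\Lambda\subset\Lambda$. Let $X\subset J(f)$ be the set of their landing points for $f$.

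We claim that $X$ meets the parabolic cycle. If not, the compact invariant set $X$ avoids the closure of the postcritical set, so $F$ is uniformly expanding on $X$ in the hyperbolic metric of the complement of that closure. Choose $m$ and $\epsilon<\operatorname{dist}(p,X)/2$ such that, for all $x\in X$ and all large $n$, the map $F_{c_n}^{\circ m}$ sends the $\epsilon$-disk about $x$ univalently over the $\epsilon$-disk about $F^{\circ m}(x)$. Fix a small $s>0$. For large $n$ and all $a\in\Lambda$, the segment of $R_{c_n}(a)$ between potentials $s/D^m$ and $s$ lies in the $\epsilon$-disk about the landing point of $R_{c_0}(a)$. Pulling back repeatedly, we see that $R_{c_n}(a)$ continues to potential $0$ inside this disk, and meets no precritical point. It must then land at $p_n$, which is outside the closed disk. This proves the claim.

So some periodic ray lands on the parabolic cycle for $f$, and at $p_n$ for $f_{c_n}$. By Lemma \ref{splitting}, $f_{c_n}^{\circ k}(p_n)\neq p_n$. Hence the angle of this ray does not have period $k$. It thus lies on the orbit of $\alpha_1$, and $\alpha_1$ and $\alpha_2=(-d)^k\alpha_1$ have different itineraries. The same is true for all nearby pairs of periodic angles, whose rays therefore do not land together for any $f_{c_n}$. But by Lemma \ref{pairs}, infinitely many such pairs land together for $f$, and all but finitely many of them do so at repelling points. This contradicts the stability of these ray pairs.
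\end{proof}

Together with Section \ref{periodic}, this proves Theorem \ref{main} for every angle.

\end{document}
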